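\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\EE}{\mathbb E}

\title{Optimal Gaussian upper bounds for Kolmogorov equations\\ with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the best Gaussian upper bound, on bounded time intervals, for the fundamental solutions of non-homogeneous Kolmogorov equations in divergence form with measurable coefficients. Both the constant in the exponential and the power in the polynomial correction are optimal. Without lower order terms, a bound with the optimal constant holds for all times if and only if the spectrum of the drift matrix lies in the open left half-plane, on the imaginary axis, or in the open right half-plane. For every other drift even the Nash estimate fails at large times.
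\end{abstract}

\section{Introduction}
This paper concerns the equation
\begin{equation}\label{PDE}
Lu:=D\cdot(ADu+au)+\ip{b}{Du}+cu+\ip{Bx}{\nabla u}+\partial_tu=0,\qquad (t,x)\in\R\times\R^d,
\end{equation}
where $\nabla$ is the gradient in $\R^d$ and $D=(\partial_{x_1},\dots,\partial_{x_{m_0}})$, with $m_0\le d$. Two hypotheses are in force throughout.

\begin{assumption}\label{assA}
The symmetric $(m_0\times m_0)$-matrix $A$, the vectors $a,b\in\R^{m_0}$ and the scalar $c$ are real measurable functions of $(t,x)$. For some constants $0<\lambda\le\Lambda$ and $M\geq0$,
\[
\lambda\,\Id\le A\le\Lambda\,\Id,\qquad |a|,|b|,|c|\le M.
\]
\end{assumption}

\begin{assumption}\label{assB}
$B$ is a constant real matrix of the form
\[
B=\begin{pmatrix}
*&*&\cdots&*&*\\ B_1&*&\cdots&*&*\\ 0&B_2&\cdots&*&*\\ \vdots&\vdots&\ddots&\vdots&\vdots\\ 0&0&\cdots&B_\nu&*
\end{pmatrix},
\]
where $B_j$ has size $m_j\times m_{j-1}$ and rank $m_j$, $m_0\ge\dots\ge m_\nu\ge1$ and $m_0+\dots+m_\nu=d$. There is no restriction on the $*$-blocks.
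\end{assumption}

The model is the generator $\partial_v(A\partial_v)+v\partial_x+\partial_t$ of a particle with a randomly forced velocity. Linear friction and linear confinement enter through the $*$-blocks. The case $m_0=d$, $B=0$ is the uniformly parabolic one of Nash \cite{Nash} and Aronson \cite{Aronson}.

Building on the Moser estimates of Pascucci and Polidoro \cite{PP}, Lanconelli and Pascucci \cite{LP} proved that, for $b=0$, the fundamental solution satisfies
\begin{equation}\label{old}
\Gamma(t,x;T,y)\le\frac{C}{(T-t)^{Q/2}}\exp\Big(-\frac1C\big|\mathcal D\big((T-t)^{-1/2}\big)\big(x-e^{-(T-t)B}y\big)\big|^2\Big),\qquad 0<T-t\le T_0.
\end{equation}
Here $\mathcal D(r)=\diag(r\Id_{m_0},r^3\Id_{m_1},\dots,r^{2\nu+1}\Id_{m_\nu})$, $Q=\sum_j(2j+1)m_j$, and $C$ depends on $T_0$. Lower bounds of the same form are due to Lanconelli, Pascucci and Polidoro \cite{LPP}. Anceschi and Rebucci \cite{AR} treated existence and some unbounded lower order terms. For the homogeneous kinetic equation, Auscher, Imbert and Niebel \cite{AIN} constructed the fundamental solution and proved the upper bound for all times, and Dietert and Niebel \cite{DN} derived the lower bound by Nash's method; see also Auscher \cite{Auscher} for unbounded perturbations. Gaddy \cite{Gaddy} studied large times for a kinetic equation with friction $-\ip{Av}{\nabla_v}$, which preserves the Maxwellian and is not of the form \eqref{PDE}. None of these works identifies the best constant in the Gaussian.

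We determine this constant and the polynomial correction that comes with it, and we decide when $T_0$ can be removed.

\begin{notation}
$\cK$ is the class of operators \eqref{PDE} with given $\lambda,\Lambda,M,B$, and $\cK_0$ is the subclass with $a=b=0$, $c=0$. We put
\[
\theta=\sqrt{\lambda/\Lambda},\qquad k=\#\{j\ge0: m_j=m_0\},\qquad \beta=\|a+b\|_\infty .
\]
Let $\sigma$ be the $(d\times m_0)$-matrix such that $D=\sigma^*\nabla$, and set
\[
\cC(\tau)=\int_0^\tau e^{rB}\sigma\sigma^*e^{rB^*}dr,\qquad
\rho=\big|\cC(T-t)^{-1/2}\big(y-e^{(T-t)B}x\big)\big| .
\]
The fundamental solution of the operator in $\cK_0$ with $A=\Lambda\Id$ is
\[
\Gamma_\Lambda(t,x;T,y)=(4\pi\Lambda)^{-d/2}\det\cC(T-t)^{-1/2}\,e^{-\rho^2/(4\Lambda)} .
\]
\end{notation}

Assumption \ref{assB} makes $\cC(\tau)$ positive definite \cite{LaPo}. By $\Gamma$ we mean the kernel of the solution operator of the Cauchy problem in $L^2$ (see Appendix \ref{appA}); its existence is part of the result. Bounds on $\Gamma$ are understood for all $t<T$ in the stated range and almost all $(x,y)$.

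\begin{theorem}\label{main}
Let $T_0>0$ and
\[
N=(Q-k^2)\Big(1-\sqrt{\lambda/\Lambda}\Big).
\]
There is $C=C(\lambda,\Lambda,M,B,T_0)$ such that, for every $L\in\cK$,
\begin{equation}\label{sharp}
0\le\Gamma(t,x;T,y)\le C\,(1+\rho)^N\,e^{\beta\rho\sqrt{T-t}/(2\Lambda)}\,\Gamma_\Lambda(t,x;T,y),\qquad 0<T-t\le T_0 .
\end{equation}
For every choice of $B,\lambda,\Lambda,T_0$, the statement is false if $N$ is replaced by a smaller number, even in the class $\cK_0$.
\end{theorem}

For $T-t\le T_0$, $\det\cC(T-t)$ is comparable to $(T-t)^Q$ and $\rho$ is comparable to the norm in \eqref{old} (see Appendix \ref{appB}). So \eqref{sharp} implies \eqref{old}. The factor containing $\beta$ is already present for the heat equation with a constant drift. If $m_0=1$, then $Q=k^2$, and we get $\Gamma\le C\Gamma_\Lambda$ in $\cK_0$. For the kinetic equation with velocity in $\R^m$, $N=4(m-1)(1-\theta)$.

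For uniformly parabolic equations $N=(d-1)(1-\theta)$, and we have not found this exponent in the literature either. In that setting the sharp Gaussian constant goes back to Davies \cite{Davies}, and to Norris and Stroock \cite{NS} for time-dependent coefficients. For autonomous self-adjoint operators, with $\rho$ measured in the Riemannian distance of the operator, Davies and Pang \cite{DP} obtained the correction $(1+\rho)^d$ and Sikora \cite{Sikora} obtained $(1+\rho)^{d-1}$. For Varadhan type estimates for a degenerate diffusion with regular coefficients, see \cite{PaPo}.

\begin{theorem}\label{global}
Let $\lambda<\Lambda$. The following are equivalent.
\begin{itemize}
\item[(i)] The spectrum of $B$ is contained in one of the sets $\{\Real\zeta<0\}$, $\{\Real\zeta=0\}$, $\{\Real\zeta>0\}$.
\item[(ii)] There are $C=C(\lambda,\Lambda,B)$ and $n_B\geq0$, the latter depending only on $B$ and $m_0$ and equal to $0$ if $m_0=1$, such that
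\[
\Gamma(t,x;T,y)\le C(1+\rho)^{n_B(1-\theta)}\,\Gamma_\Lambda(t,x;T,y)\qquad\text{for all }L\in\cK_0\text{ and all }t<T .
\]
\item[(iii)] There is $C$ such that $\Gamma(t,x;T,y)\le C\det\cC(T-t)^{-1/2}$ for all $L\in\cK_0$ and all $t<T$.
\end{itemize}
If the spectrum is purely imaginary, one can take $C=C(\lambda,\Lambda,d)$ and $n_B\le C(d)$ in (ii). If (i) fails, there is $\alpha>0$ such that, for every $T\ge3$, some $L\in\cK_0$ has a kernel $\Gamma(0,\cdot;T,\cdot)$ that is continuous and satisfies
\begin{equation}\label{fail}
\Gamma(0,0;T,0)\ge\alpha T^\alpha\det\cC(T)^{-1/2}.
\end{equation}
If $B$ has eigenvalues in both open half-planes, $T^\alpha$ can be replaced by $e^{\alpha T}$.
\end{theorem}

For example, on $\R\times\R^2$ the bound $\Gamma\le C\Gamma_\Lambda$ holds for all times for $\partial_v(A\partial_v)+v\partial_x+\partial_t$. It fails if the friction $-v\partial_v$ is added, and it holds again if the confinement $-x\partial_v$ is added too. For $m_0\ge2$ we do not determine the best value of $n_B$; by Theorem \ref{main} it is at least $Q-k^2>0$.

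The proof uses coordinates that move with the drift. In Section \ref{sec2} we prove a Moser estimate, replacing the dilations of \cite{LP} by the Tur\'an--Nazarov inequality. In Section \ref{sec3} we combine the exponential twist of Davies with a Gaussian weight in the manner of Aronson. The new point is to keep the Dirichlet form in the energy identity and to bound it below by an uncertainty inequality. This inequality has the constant $\Lambda$ in the direction of the optimal control and the constant $\sqrt{\lambda\Lambda}$ in the other directions, which explains the value of $N$. Section \ref{sec4} treats large times, and Section \ref{sec5} contains the examples.

\section{Moser's estimate along the drift}\label{sec2}
Dilating $x$ by $\sqrt\Lambda$, we assume that $\Lambda=1$, so that $\theta^2\Id\le A\le\Id$. This divides $\rho$ and $\beta$ by $\sqrt\Lambda$ and preserves $\Gamma/\Gamma_\Lambda$.

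The substitution $x=e^{rB}z$ at time $r$ removes the drift and turns $D$ into
\[
D=\sigma_r^*\nabla,\qquad \sigma_r=e^{-rB}\sigma .
\]
We keep the same letters for the transformed coefficients. The adjoint of \eqref{PDE} becomes
\begin{equation}\label{E}
\partial_ru=D\cdot(ADu-bu)-\ip{a}{Du}+cu .
\end{equation}
Let $P_{s,t}f(y)=\int p(s,x;t,y)f(x)\,dx$ be the value at time $t$ of the solution with $u(s)=f$. Then
\begin{equation}\label{Gp}
\Gamma(s,x;t,y)=e^{-t\tr B}\,p(s,e^{-sB}x;t,e^{-tB}y).
\end{equation}
For $I=[s,t]$ we write $P_I=P_{s,t}$ and
\[
G(I)=G(s,t)=\int_I\sigma_r\sigma_r^*\,dr=e^{-tB}\cC(t-s)e^{-tB^*},\qquad |z|_I^2=\ip{G(I)^{-1}z}{z}.
\]
In the new variables $\rho=|y-x|_I$, and $\Gamma_1$ corresponds to $p_1=(4\pi)^{-d/2}\det G(I)^{-1/2}e^{-\rho^2/4}$.

We shall use two reductions. The first is \emph{time reversal}: $(s,x;t,y)\mapsto p(-t,y;-s,x)$ is the kernel of an equation of the form \eqref{E}, with $-B$ in place of $B$ and with the same constants. Second, by Appendix \ref{appA} it suffices to prove upper bounds for smooth coefficients with bounded derivatives. We assume this until the end of Section \ref{sec4}. Positive Schwartz data then give positive Schwartz solutions, and it is enough to estimate operator norms on such data.

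Let $\kappa$ be the largest value of $|\Real\zeta|$ on the spectrum of $B$, and fix $K\ge1$. An interval $I$ is called \emph{admissible} if
\[
|I|\big(\kappa+\|a\|_\infty^2+\|b\|_\infty^2+\|c\|_\infty\big)\le K .
\]
In this section and the next, $C$ depends only on $d,\theta,K$, unless we say otherwise.

\begin{theorem}\label{moser}
If $I$ is admissible, then $\|P_I\|_{2\to\infty}\le C\det G(I)^{-1/4}$.
\end{theorem}

We need two lemmas. The first rests on Nazarov's theorem \cite[Theorem I]{Nazarov}: there is an absolute constant $C_*$ such that, for $\varphi(r)=\sum_{j=1}^dc_je^{\zeta_jr}$ with $c_j,\zeta_j\in\mathbb C$, and for any subset $E$ of positive measure of an interval $I$,
\begin{equation}\label{TN}
\sup_I|\varphi|\le e^{|I|\max_j|\Real\zeta_j|}\big(C_*|I|/|E|\big)^{d-1}\sup_E|\varphi| .
\end{equation}

\begin{lemma}\label{turan}
Let $J\subset I$ be intervals, with $I$ admissible, and let $\omega(r)=\sigma_r^*\xi$ with $\xi\ne0$. Then, with $C=C(d,K)$,
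\begin{gather}
\sigma_r\sigma_r^*\le C\,G(I)/|I|\quad(r\in I),\qquad G(I)\le C(|I|/|J|)^{2d}\,G(J),\label{T1}\\
\big|\{r\in I:|\omega(r)|\le\delta\sup\nolimits_I|\omega|\}\big|\le C\delta^{1/d}|I|\qquad(0<\delta\le1).\label{T2}
\end{gather}
\end{lemma}
\begin{proof}
If $B$ is diagonalizable over $\mathbb C$, apply \eqref{TN} to the components of $\omega$. This gives
\[
\sup_I|\omega|\le C(|I|/|E|)^{d-1}\sup_E|\omega|,
\]
and the general case follows by approximating $B$. Taking for $E$ the set in \eqref{T2} proves \eqref{T2}. Next let $E$ be the subset of $J$ where $|\omega|^2$ is at most twice its mean over $J$. Then $|E|\ge|J|/2$, so
\[
\sup_I|\omega|^2\le C(|I|/|J|)^{2d-2}|J|^{-1}\ip{G(J)\xi}{\xi}.
\]
This yields both parts of \eqref{T1}.
\end{proof}

The second lemma follows the idea of \cite{PP} of representing subsolutions by the constant-coefficient kernel. Its norms are taken on $[0,1]\times\R^d$.

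\begin{lemma}[Sobolev type inequality]\label{sobolev}
Suppose that \eqref{T1} holds on all subintervals of $[0,1]$ and that $G(0,1)=\Id$. There is $\ell=\ell(d)>2$ with the following property. If $w\ge0$ is bounded and smooth, $w(0)=0$ and $\partial_rw\le D\cdot Dw+D\cdot F+f$, then $\|w\|_\ell\le C(\|F\|_2+\|f\|_2)$.
\end{lemma}
\begin{proof}
Define $\ell$ by $\frac12-\frac1\ell=\delta:=\frac1{4d^2+4}$. Let $P^0_{r,t}$ be the convolution with the Gaussian of covariance $2G(r,t)$. By \eqref{T1},
\[
\det G(r,t)\ge C^{-1}(t-r)^{2d^2},\qquad \|G(r,t)^{-1/2}\sigma_r\|\le C(t-r)^{-1/2}.
\]
Duhamel's formula gives $w(t)\le\int_0^tP^0_{r,t}(D\cdot F+f)(r)\,dr$. By Young's inequality in space,
\[
\|w(t)\|_{L^\ell(\R^d)}\le C\int_0^t(t-r)^{-\frac12-d^2\delta}\big(\|F(r)\|_{L^2(\R^d)}+\|f(r)\|_{L^2(\R^d)}\big)dr .
\]
Since $\frac12+d^2\delta<1-\delta$, Young's inequality in time completes the proof.
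\end{proof}

\begin{proof}[Proof of Theorem \ref{moser}]
Set $r=s+|I|r'$ and $z=G(I)^{1/2}z'$. This preserves \eqref{T1}, and reduces us to $I=[0,1]$, $G(I)=\Id$ and $|a|,|b|,|c|\le K$. Let $u>0$ be a solution, let $\alpha\ge1$, and put $v=u^\alpha$. Then
\begin{align*}
\partial_rv&=D\cdot(ADv-\alpha bv)-\ip{a}{Dv}+\alpha cv-\alpha(\alpha-1)u^{\alpha-2}\ip{ADu-bu}{Du}\\
&\le D\cdot(ADv-\alpha bv)-\ip{a}{Dv}+C\alpha^2v .
\end{align*}
For $0\le r_0<r_1\le\frac12$, take a cut-off $\chi(r)$ that vanishes for $r\le r_0$ and equals $1$ for $r\ge r_1$, with $0\le\chi'\le2/(r_1-r_0)$. Put $w=\chi v$. Testing with $\chi^2v$ gives
\[
\|Dw\|_2\le C\alpha(r_1-r_0)^{-1}\|v\|_{L^2(r>r_0)}.
\]
Apply Lemma \ref{sobolev} with $F=(A-\Id)Dw-\alpha bw$ and $f=-\ip{a}{Dw}+(C\alpha^2\chi+\chi')v$. We obtain
\[
\|u^\alpha\|_{L^\ell(r>r_1)}\le C\alpha^2(r_1-r_0)^{-1}\|u^\alpha\|_{L^2(r>r_0)} .
\]
We iterate with $\alpha=(\ell/2)^j$ and the times $(1-2^{-j})/2$, $j\geq0$. The product of the constants converges, so $\|u(1)\|_\infty\le C\|u\|_{L^2([0,1]\times\R^d)}$. By the energy inequality this is at most $C\|u(0)\|_2$.
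\end{proof}

\section{Sharp Gaussian upper bound}\label{sec3}
For $\xi\in\R^d$ and $I=[s,t]$, put
\[
\omega(r)=\sigma_r^*\xi,\qquad \varrho^2=\int_I|\omega|^2=\ip{G(I)\xi}{\xi},\qquad
p^\xi(s,x;t,y)=e^{\ip{\xi}{y-x}-\varrho^2}p(s,x;t,y).
\]
The operators $P^\xi_{s,t}$ with kernel $p^\xi$ solve the \emph{twisted equation}, obtained from \eqref{E} by replacing $D$ with $D-\omega$ and $c$ with $c-|\omega|^2$. It is again of the form \eqref{E}. Its solutions satisfy
\[
\frac12\frac d{dr}\|u\|_2^2=-\int\Big(\ip{ADu}{Du}+\ip{(\Id-A)\omega}{\omega}u^2\Big)+\int\Big(u\ip{b-a}{Du}+\big(\ip{a+b}{\omega}+c\big)u^2\Big).
\]
Hence
\begin{equation}\label{L2}
\|P^\xi_I\|_{2\to2}\le Ce^{\beta\int_I|\omega|}\ \text{ if $I$ is admissible},\qquad \|P^\xi_I\|_{2\to2}\le1\ \text{ for every $I$ if }L\in\cK_0 .
\end{equation}
Pointwise bounds will follow from
\begin{equation}\label{glue}
p(s,x;t,y)\le e^{-\rho^2/4}\,\|P^\xi_{s,t}\|_{1\to\infty}\le e^{-\rho^2/4}\,\|P^\xi_{s,r}\|_{1\to2}\|P^\xi_{r,t}\|_{2\to\infty},\qquad \xi=\tfrac12G(I)^{-1}(y-x),
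\end{equation}
where $s<r<t$ and $\varrho=\rho/2$. To avoid null sets depending on $\xi$, one first takes $\xi$ in a countable dense set; our final bounds on the norms are continuous in $\xi$. By duality and time reversal, the $1\to2$ norm in \eqref{glue} is a $2\to\infty$ norm for $-B$ and $-\xi$.

We start with a rough bound.

\begin{theorem}\label{rough}
If $I=[s,t]$ is admissible, then
\begin{gather}
\|P^\xi_I\|_{2\to\infty}\le C\det G(I)^{-1/4}(1+\varrho)^{d^2}e^{\beta\int_I|\omega|},\label{rough1}\\
p(s,x;t,y)\le C\det G(I)^{-1/2}e^{-|y-x|_I^2/5}.\label{rough2}
\end{gather}
\end{theorem}
\begin{proof}
Let $h=|I|/(1+\varrho^2)$. By \eqref{T1}, $h|\omega|^2\le C$ on $I$. So $J=[t-h,t]$ is admissible for the twisted equation, with a larger constant $K$. Use \eqref{L2} on $[s,t-h]$ and Theorem \ref{moser} on $J$. Since $\det G(I)\le C(1+\varrho^2)^{2d^2}\det G(J)$, we get \eqref{rough1}.

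Now use \eqref{glue} at the midpoint of $I$. By \eqref{T1} the matrices $G$ of the two halves are comparable to $G(I)$, and $\beta\int_I|\omega|\le C\varrho$. Thus $p\le C\det G(I)^{-1/2}e^{C\rho-\rho^2/4}$, which implies \eqref{rough2}.
\end{proof}

The sharp bound is governed by the $(m_0\times m_0)$-matrix
\[
S(\tau)=\sigma_r^*\,G(r,r+\tau)^{-1}\sigma_r,
\]
which does not depend on $r$. Let $q(\tau)$ be its trace, and let $n(\tau)$ be its trace minus its smallest eigenvalue. Then $0\le n\le q$, and $n\equiv0$ if $m_0=1$. The function $q$ is non-increasing, and
\begin{equation}\label{q}
q(t-r)=-\partial_r\log\det G(r,t),\qquad q(\tau)\le C(d,K)/\tau\quad\text{if }\kappa\tau\le K,
\end{equation}
where the inequality comes from \eqref{T1}.

Fix $t$, $y$ and $\xi$. For $r<t$ and $\tau=t-r$, define
\[
\gamma(r)=y-2G(r,t)\xi,\qquad \psi(r,z)=-\tfrac18|z-\gamma(r)|^2_{[r,t]},\qquad
\eps(\tau)=\min\Big\{1,\Big(\frac{q(\tau)}{|\omega(r)|^2}\Big)^{1/3}\Big\}.
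\]
Put $\eta=D\psi=-\frac14\sigma_r^*G(r,t)^{-1}(z-\gamma(r))$. Direct differentiation gives
\begin{equation}\label{HJ}
D\eta=-\tfrac14S(\tau),\qquad \partial_r\psi=-2|\eta|^2-2\ip{\omega}{\eta}.
\end{equation}

\begin{lemma}[Uncertainty inequality]\label{unc}
For fixed $r<t$ and a Schwartz function $g$, let
\[
\cE(g)=\int\ip{ADg}{Dg}+\Big(|\eta|^2+\ip{(\Id-A)(\omega+\eta)}{\omega+\eta}\Big)g^2\,dz .
\]
Then $\cE(g)\ge\frac14\big(q-(1-\theta)n-C\eps q\big)\|g\|_2^2$, with $C=C(\theta)$.
\end{lemma}
\begin{proof}
Since $\cE\ge0$, we may assume $\eps<1$, so that $q=\eps^3|\omega|^2$. Put $m=\frac14(q-(1-\theta)n)$, $\ee=\omega/|\omega|$ and $R^2=q/\eps$. Let $\chi(z)$ be the truncation of $\ip{\eta}{\ee}$ to $[-R,R]$, and consider the Lipschitz field
\[
V=\theta\eta+(1-\theta)\chi\ee=\theta\eta'+\chi\ee,\qquad \eta'=\eta-\chi\ee .
\]
From $\ip{ADg}{Dg}\ge2g\ip{V}{Dg}-g^2\ip{A^{-1}V}{V}$ and an integration by parts,
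\begin{equation}\label{cs}
\int\ip{ADg}{Dg}\ge\int\big(-D\cdot V-\ip{A^{-1}V}{V}\big)g^2 .
\end{equation}
By \eqref{HJ}, and because $q-n\le\ip{S\ee}{\ee}\le q$, we have almost everywhere
\[
-D\cdot V=\tfrac\theta4q+\tfrac{1-\theta}4\ip{S\ee}{\ee}\mathbf 1_{\{|\ip{\eta}{\ee}|<R\}}\ge m-q\frac{|\eta|^2}{R^2}=m-\eps|\eta|^2 .
\]

To estimate the other term, put $\delta=\ip{(\Id-A)\ee}{\ee}$ and $f=A^{-1}\ee-\ee$. Since $0\le\Id-A\le\Id$, we have $|f|\le\theta^{-2}\sqrt\delta$ and $\ip{f}{\ee}\le\theta^{-2}\delta$. Moreover $\theta^2A^{-1}\le\Id$, $\chi\ip{\ee}{\eta'}\ge0$ and $|\eta'|\le|\eta|$. Therefore
\begin{align*}
\ip{A^{-1}V}{V}&\le|\eta'|^2+2\theta\chi\ip{\ee+f}{\eta'}+\chi^2\big(1+\ip{f}{\ee}\big)\\
&\le|\eta|^2+2R|f||\eta|+R^2\ip{f}{\ee}\le(1+\eps)|\eta|^2+C\eps^{-1}R^2\delta .
\end{align*}
By the choice of $R$ and $\eps$,
\[
\eps^{-1}R^2\delta=\eps\ip{(\Id-A)\omega}{\omega}\le2\eps\Big(|\eta|^2+\ip{(\Id-A)(\omega+\eta)}{\omega+\eta}\Big).
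\]
Inserting these bounds in \eqref{cs} gives $m\|g\|_2^2\le(1+C\eps)\cE(g)$. As $m\le q/4$, the lemma follows.
\end{proof}

\begin{theorem}\label{key}
Let $I=[s,t]$, and suppose that $I$ is admissible or that $L\in\cK_0$. Let $J=[t-h,t]\subset I$ satisfy $\int_J|\omega|^2\le1$, and assume that \eqref{rough2} holds on $J$ with a constant $C_0$. Then
\[
\|P^\xi_I\|_{2\to\infty}\le CC_0\det G(I)^{-1/4}\exp\Big(\beta\int_I|\omega|+\frac{1-\theta}4\int_h^{|I|}n\,d\tau+C\int_h^{|I|}\eps q\,d\tau\Big).
\]
\end{theorem}
\begin{proof}
Let $u$ solve the twisted equation, fix $y$, and put $g=e^\psi u$ for $s\le r\le t-h$. Then $g$ solves \eqref{E} with $D$ replaced by $D-\omega-\eta$ and $c$ replaced by $c-|\omega|^2+\partial_r\psi$. By \eqref{HJ}, $-|\omega|^2+\partial_r\psi=-|\omega+\eta|^2-|\eta|^2$. Hence
\[
\frac12\frac d{dr}\|g\|_2^2=-\cE(g)+\int g\ip{b-a}{Dg}+\big(\ip{a+b}{\omega+\eta}+c\big)g^2\,dz .
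\]
The last integral vanishes if $L\in\cK_0$. If $I$ is admissible, we use $\cE(g)\ge\theta^2\|Dg\|_2^2+\|\eta g\|_2^2$ to bound it by
\[
\sqrt{\tau/|I|}\,\cE(g)+\big(\beta|\omega|+C(\tau|I|)^{-1/2}\big)\|g\|_2^2 .
\]
In that case we also have $\sqrt{\tau/|I|}\,q\le C(\tau|I|)^{-1/2}$, by \eqref{q}. So in both cases Lemma \ref{unc} gives
\[
\frac d{dr}\log\|g\|_2\le-\frac q4+\frac{1-\theta}4n+C\eps q+\beta|\omega|+\frac C{\sqrt{\tau|I|}} .
\]
Let $H$ be the exponential factor in the statement. We integrate over $[s,t-h]$, using \eqref{q} and $\psi\le0$, and find
\begin{equation}\label{dec}
\|g(t-h)\|_2\le CH\Big(\frac{\det G(J)}{\det G(I)}\Big)^{1/4}\|u(s)\|_2 .
\end{equation}

It remains to cross $J$. There $\ip{\xi}{y-z}\le|y-z|_J$ and $|y-\gamma(t-h)|_J\le2$. So \eqref{rough2} gives
\[
p^\xi(t-h,z;t,y)\le CC_0\det G(J)^{-1/2}e^{-|z-\gamma(t-h)|_J^2/6}.
\]
Since $\frac16>\frac18$, the Cauchy--Schwarz inequality yields $|u(t,y)|\le CC_0\det G(J)^{-1/4}\|g(t-h)\|_2$ for almost every $y$. We conclude by \eqref{dec}.
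\end{proof}

\begin{lemma}\label{choice}
Let $I=[s,t]$ be admissible. Put $h=|I|$ if $\varrho\le1$, and otherwise define $h$ by $\int_{t-h}^t|\omega|^2=1$. Then, with $C=C(d,K)$,
\[
|I|/h\le C(1+\varrho)^2,\qquad \int_h^{|I|}\eps q\,d\tau\le C .
\]
\end{lemma}
\begin{proof}
Let $\varrho>1$. By \eqref{T1}, $1\le h\sup_I|\omega|^2\le Ch\varrho^2/|I|$, which is the first claim.

For $j\ge0$, the supremum of $|\omega|^2$ on $I\cap[t-2^{j+1}h,t]$ is at least $1/h$. By \eqref{T2}, $|\omega|^2\ge2^{-j/2}/h$ on this interval, outside a set of measure at most $C2^{-j/(4d)}2^jh$. For $2^jh\le\tau\le2^{j+1}h$ we have $q\le C/(2^jh)$, and therefore $\eps\le C2^{-j/6}$ outside that set. This range of $\tau$ thus contributes at most $C(2^{-j/(4d)}+2^{-j/6})$ to the integral. We sum over $j$.
\end{proof}

\begin{proof}[Proof of estimate \eqref{sharp}]
\textbf{Step 1.} Let $I$ be admissible, and suppose that for some $n_*\geq0$
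\begin{equation}\label{nstar}
\int_h^{|I|}n\,d\tau\le n_*\log(|I|/h)+C_1,\qquad 0<h\le|I| .
\end{equation}
Theorems \ref{rough} and \ref{key} and Lemma \ref{choice} give
\begin{equation}\label{half}
\|P^\xi_I\|_{2\to\infty}\le C\det G(I)^{-1/4}(1+\varrho)^{(1-\theta)n_*/2}e^{\beta\int_I|\omega|},
\end{equation}
where $C$ now also depends on $n_*$ and $C_1$.

\medskip\noindent\textbf{Step 2.} Suppose that \eqref{nstar} holds for both $B$ and $-B$ on intervals of length $|I|/2$. Apply \eqref{glue} at the midpoint of $I$, and use \eqref{half} for both factors. Since $\int_I|\omega|\le\sqrt{|I|}\,\rho/2$, we get
\begin{equation}\label{full}
p(s,x;t,y)\le C(1+\rho)^{(1-\theta)n_*}e^{\beta\rho\sqrt{t-s}/2}\,p_1(s,x;t,y).
\end{equation}

\medskip\noindent\textbf{Step 3.} All intervals of length at most $T_0$ are admissible for a suitable $K=K(M,B,T_0)$. By Lemma \ref{asym}, $n(\tau)=(Q-k^2)/\tau+O(1)$ on $(0,T_0]$, for both $B$ and $-B$. So we may take $n_*=Q-k^2$, and \eqref{full} is \eqref{sharp}.
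\end{proof}

\section{Upper bound for all times}\label{sec4}
We now prove that (i) implies (ii) in Theorem \ref{global}. That (ii) implies (iii) is clear. In this section $L\in\cK_0$.

If the spectrum of $B$ is purely imaginary, then $\kappa=0$ and every interval is admissible with $K=1$. By \eqref{q}, condition \eqref{nstar} holds with $C_1=0$ and $n_*=C(d)$, or with $n_*=0$ if $m_0=1$. Then \eqref{full} gives (ii), with the stated dependence of the constants.

The other two cases are exchanged by time reversal, and \eqref{sharp} covers intervals of length at most $2$. From now on $C$ depends on $\theta$ and $B$, while $C_B$ does not depend on $\theta$.

\begin{lemma}\label{stable}
If the spectrum of $B$ lies in one of the two open half-planes, then \eqref{rough2} holds on every interval.
\end{lemma}
\begin{proof}
We may assume that the spectrum lies in $\{\Real\zeta<0\}$, and we return to the original variables. For $\tau\ge2$, the matrix $\cC(\tau)$ is comparable to $\Id$. So we have to show that $\Gamma(s,x;t,y)\le Ce^{-\rho^2/5}$ for $t-s\ge2$.

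Bound $\|P^\xi_{s,t}\|_{1\to\infty}$ by using \eqref{rough1} and its dual on the last and first unit intervals, and \eqref{L2} in between. Since $\det G(r,r+1)=e^{-2r\tr B}\det G(0,1)$, formulas \eqref{glue} and \eqref{Gp} give
\begin{equation}\label{U}
\Gamma(s,x;t,y)\le Ce^{-(t-s)\tr B/2}(1+\rho)^{2d^2}e^{-\rho^2/4},\qquad t-s\ge2 .
\end{equation}
We must remove the factor that grows in time.

Put $x_r=e^{(r-s)B}x$ and, for a given $K_1>0$,
\[
E(r)=\int\Gamma(s,x;r,z)e^{K_1|z-x_r|}dz .
\]
Fix $T_1\ge2$ with $\|e^{T_1B}\|\le\frac12$. By \eqref{U} there is $C_1\ge1$ such that $E(r)\le C_1$ for $2\le r-s\le2+T_1$, and such that
\[
\int\Gamma(r,z;r+T_1,z')e^{K_1|z'-x_{r+T_1}|}dz'\le C_1e^{K_1|z-x_r|/2}.
\]
The kernel $\Gamma(s,x;r,\cdot)$ is a probability density. By the Chapman--Kolmogorov identity and Jensen's inequality, $E(r+T_1)\le C_1E(r)^{1/2}$. Hence $E(r)\le C_1^2$ for all $r\ge s+2$.

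Let $\tau$ be the least integer with $\tau\ge2$ and $\|e^{\tau B}\|\le(1+\rho)^{-1}$. Then $\tau\le C\log(2+\rho)$. If $t-s\le\tau+2$, the claim follows from \eqref{U}. Otherwise put $r=t-\tau$, and let $\rho'$ be the quantity $\rho$ for the points $(r,z)$ and $(t,y)$. We have
\[
y-e^{\tau B}z=(y-x_t)-e^{\tau B}(z-x_r),\qquad \cC(\tau)\le\cC(t-s).
\]
It follows that $\rho'^2\ge\rho^2-C|z-x_r|$ and $\rho'\le C(\rho+|z-x_r|)$. So \eqref{U} gives, for some $K_1=K_1(B)$,
\[
\Gamma(r,z;t,y)\le C(1+\rho)^Ce^{-\rho^2/4}e^{K_1|z-x_r|}.
\]
Integrating against $\Gamma(s,x;r,z)\,dz$, we obtain $\Gamma(s,x;t,y)\le C(1+\rho)^Ce^{-\rho^2/4}\le Ce^{-\rho^2/5}$.
\end{proof}

\begin{proof}[Proof of (ii) for a spectrum in $\{\Real\zeta>0\}$]
\textbf{Step 1.} We claim that, for $I=[s,t]$ with $|I|\ge1$,
\begin{equation}\label{long}
\|P^\xi_I\|_{2\to\infty}\le C\det G(I)^{-1/4}(1+\varrho)^{(1-\theta)C_B},
\end{equation}
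and that the last factor can be omitted if $m_0=1$. By Lemma \ref{stable}, Theorem \ref{key} applies. If $\varrho\le1$, take $h=|I|$. Otherwise define $h$ by $\int_{t-h}^t|\omega|^2=1$. Since $n\le q$, and $n=0$ if $m_0=1$, it suffices to show that
\begin{equation}\label{two}
\int_h^{|I|}q\,d\tau\le C_B\log(2+\varrho),\qquad \int_h^{|I|}\eps q\,d\tau\le C .
\end{equation}

If $h<1$, the range $h\le\tau\le1$ is handled by \eqref{q} and by Lemma \ref{choice} on $[t-1,t]$. For $\tau\ge1$ we have $q\le q(1)$. Put $\phi(r)=|e^{-rB^*}\xi|$. There is $\alpha=\alpha(B)>0$ such that $\phi(r-\tau)\ge C_B^{-1}e^{\alpha\tau}\phi(r)$ for $\tau\ge0$. Also
\begin{equation}\label{phi}
C_B^{-1}\phi(r)^2\le\int_r^{r+1}|\omega|^2\le\int_r^\infty|\omega|^2\le C_B\phi(r)^2 .
\end{equation}
Hence $\phi(t-h)\ge C_B^{-1}$, and
\[
\int_{t-\tau}^{t-\tau+1}|\omega|^2\ge C_B^{-1}e^{2\alpha(\tau-h)},\qquad \tau\ge h .
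\]
Taking $\tau=|I|$ gives $|I|-h\le C_B\log(2+\varrho)$, which proves the first part of \eqref{two}. Next take $\tau=h+j$ with $j\ge1$. By \eqref{T2}, $|\omega|^2\ge C_B^{-1}e^{\alpha j}$ on $[t-h-j,t-h-j+1]$, outside a set of measure at most $Ce^{-\alpha j/(2d)}$. The part of this interval with $t-r\ge1$ therefore contributes at most $C(e^{-\alpha j/(2d)}+e^{-\alpha j/3})$ to $\int\eps q$. Summing over $j$ proves the second part.

\medskip\noindent\textbf{Step 2.} Let $t-s\ge2$, and apply \eqref{glue} with $r=s+1$. We use the dual of \eqref{half} on $[s,s+1]$ and \eqref{long} on $[s+1,t]$. By \eqref{phi}, both $G(s,s+1)$ and $G(s+1,t)$ are comparable to $G(s,t)$. This gives (ii).
\end{proof}

\section{Optimality}\label{sec5}
Both families of examples come from the next lemma. It is a form of Nash's computation for the Gaussian mean of $\log u$ \cite{Nash,FS}, with a moving Gaussian; related arguments appear in \cite{NS,DN}. In this section $L\in\cK_0$, the matrix $A$ is only measurable, and we use the variables of Section \ref{sec2}.

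\begin{lemma}\label{var}
Let $\mu_r$, $r_0\le r\le r_1$, be a smooth family of non-degenerate Gaussian probability densities. Suppose that $\partial_r\mu+D\cdot(\mu v)=0$, where $v$ is smooth and affine in $z$. Put $w=D\log\mu$, and let $\EE$ denote integration against $\mu_r$. For any Gaussian functions $f,\phi>0$,
\begin{equation}\label{vareq}
\log\ip{P_{r_0,r_1}f}{\phi}\ge\int\mu_{r_0}\log\frac f{\sqrt{\mu_{r_0}}}+\int\mu_{r_1}\log\frac\phi{\sqrt{\mu_{r_1}}}-\frac14\int_{r_0}^{r_1}\EE\big[\ip{A^{-1}v}{v}+\ip{Aw}{w}\big]dr .
\end{equation}
\end{lemma}
\begin{proof}
By Appendix \ref{appA} and dominated convergence, we may assume that $A$ is smooth. For $\delta>0$, put $U=P_{r_0,r}f+\delta$ and $X=D\log U$. Then $\partial_r\log U=D\cdot(AX)+\ip{AX}{X}$, so
\[
\frac d{dr}\EE\log U=\EE\big[\ip{v-Aw}{X}+\ip{AX}{X}\big]\ge-\frac14\EE\big[\ip{A^{-1}v}{v}+\ip{Aw}{w}\big]+\frac12\EE\ip{v}{w}.
\]
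Moreover $\EE\ip{v}{w}=\frac d{dr}\EE\log\mu$. Integrate in $r$, use Jensen's inequality $\log\ip{U}{\phi}\ge\EE\log(U\phi/\mu)$ at time $r_1$, and let $\delta\to0$.
\end{proof}

We apply the lemma to Gaussian bridges on $[0,T]$. Let $\Theta$ be a constant positive definite matrix and let $p_\Theta$ be the kernel for $A=\Theta$. Put
\[
f_r=p_\Theta(0,0;r,\cdot),\qquad \phi_r=p_\Theta(r,\cdot;T,0),\qquad \mu^0_r=\frac{f_r\phi_r}{p_\Theta(0,0;T,0)},
\]
and let $w_1=D\log f_r$, $w_2=D\log\phi_r$. Then $\mu^0$ satisfies the hypotheses of Lemma \ref{var}, with
\[
v^0=\Theta(w_2-w_1),\qquad w=w_1+w_2 .
\]
Let $G_1,G_2$ and $G$ be the integrals of $\sigma_{r'}\Theta\sigma_{r'}^*$ over $[0,r]$, $[r,T]$ and $[0,T]$. The covariance of $\mu^0_r$ is
\[
\Sigma_r=2(G_1^{-1}+G_2^{-1})^{-1}=2(G_i-G_iG^{-1}G_i),\qquad i=1,2 .
\]
Under $\mu^0_r$, the vector $w_i=-\frac12\sigma_r^*G_i^{-1}z$ is therefore a centered Gaussian with
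\begin{equation}\label{cov}
\operatorname{Cov}(w_i)=\tfrac12\sigma_r^*(G_i^{-1}-G^{-1})\sigma_r .
\end{equation}
In both examples we take $A=\Id$ outside an interval $[r_0,r_1]\subset(0,T)$. Then
\begin{equation}\label{ends}
p(0,x;T,y)=\ip{P_{r_0,r_1}\,p_1(0,x;r_0,\cdot)}{p_1(r_1,\cdot;T,y)} .
\end{equation}
This is continuous in $(x,y)$, so it suffices to contradict an upper bound at one point.

\begin{proof}[Proof of the optimality of $N$ in Theorem \ref{main}]
\textbf{Step 1.} Let $\Lambda=1$, and suppose that \eqref{sharp} holds in $\cK_0$ with an exponent $N'<N$. The dilation $(t,x)\mapsto(\tau t,\mathcal D(\sqrt\tau)x)$, with $\tau\le T_0$, preserves $\rho$, $\Gamma/\Gamma_1$ and the bounds on $A$. It gives the same estimate on $[0,1]$ for the matrix $B^{(\tau)}$ of Appendix \ref{appB}. Let $\tau\to0$. By Appendix \ref{appA}, the estimate holds on $[0,1]$ for the matrix $B^{(0)}$, whose $*$-blocks vanish. So we assume $B=B^{(0)}$ and use the coordinates \eqref{chains}.

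\medskip\noindent\textbf{Step 2.} Let $T=1$, $\ee=\ee_{m_0}$ and $\Theta=\diag(\theta,\dots,\theta,1)$. For $\rho\ge2$, put
\[
h=\rho^{-2},\qquad \gamma(r)=\rho\int_0^r\sigma_{r'}\ee\,dr',\qquad y=\gamma(1).
\]
By \eqref{chains} there is $\xi_0$ with $\sigma_r^*\xi_0=\ee$ for all $r$. Hence $|\gamma(r')-\gamma(r)|^2_{[r,r']}=\rho^2(r'-r)$, and in particular $|y|_{[0,1]}=\rho$.

Let $\mu_r$ be the translate of $\mu^0_r$ by $\gamma(r)$, and translate $v^0,w_1,w_2$ in the same way. The velocity of $\mu$ is $v=\rho\ee+v^0$. On $[r_0,r_1]=[h,1-h]$, define
\[
A=\theta^2\Id+(1-\theta^2)\,\hat v\otimes\hat v,\qquad \hat v=v/|v|,
\]
with $\hat v=\ee$ where $v=0$. Then $\ip{A^{-1}v}{v}=|v|^2$. Since $|\hat v-\ee|\le2|v^0|/\rho$, we also have
\[
\ip{Aw}{w}\le|\Theta w|^2+4|w|^2|v^0|/\rho .
\]
The matrices $G_i$ are block diagonal. By \eqref{cov} and Lemma \ref{asym},
\[
2\EE|\Theta w_1|^2\le\frac{\theta(Q-k^2)+k^2}r=\frac{Q-N}r,\qquad 2\EE|\Theta w_2|^2\le\frac{Q-N}{1-r}.
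\]
Since $v^0$ is centered, the parallelogram law and the Gaussian moment bounds give
\[
\EE\big[\ip{A^{-1}v}{v}+\ip{Aw}{w}\big]\le\rho^2+(Q-N)\Big(\frac1r+\frac1{1-r}\Big)+\frac C\rho\Big(\frac1r+\frac1{1-r}\Big)^{3/2}.
\]
So the last term of \eqref{vareq} is at least $-\rho^2/4-(Q-N)\log\rho-C$.

\medskip\noindent\textbf{Step 3.} Take $f=p_1(0,0;h,\cdot)$ and $\phi=p_1(1-h,\cdot;1,y)$. By \eqref{T1}, $G(0,h)\le CG(h,1)$, so $\Sigma_h$ is comparable to $G(0,h)$. Also $|\gamma(h)|_{[0,h]}=1$, and $\det G(0,h)$ is a constant multiple of $h^Q$. Therefore
\[
\int\mu_h\log\frac f{\sqrt{\mu_h}}\ge-\frac14\log\det G(0,h)-C\ge\frac Q2\log\rho-C .
\]
The same bound holds for the term at time $1-h$. By \eqref{vareq} and \eqref{ends},
\[
p(0,0;1,y)\ge C^{-1}\rho^Ne^{-\rho^2/4}.
\]
For large $\rho$ this contradicts the estimate with exponent $N'$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{global}]
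Suppose that (i) fails. We prove \eqref{fail}, which contradicts (iii). After a time reversal if necessary, $B$ has eigenvalues $\zeta_1,\zeta_2$ with $\Real\zeta_1<0\le\Real\zeta_2$. This time we dilate $x$ so that $\lambda<1<\Lambda$. Fix $0<\delta\le\frac14$ with $[1-\delta,1+\delta]\subset[\lambda,\Lambda]$.

\medskip\noindent\textbf{Step 1.} Take $\Theta=\Id$, $\mu=\mu^0$, $v=v^0$, $[r_0,r_1]=[1,T-1]$, $f=f_1$ and $\phi=\phi_{T-1}$. For $A=\Id$, \eqref{vareq} is an equality. Indeed, the computation in its proof can then be made with $U=f_r$, for which $X=\frac12(w-v)$ and $U\phi_r/\mu$ is constant in $z$. So, for any $A$ that equals $\Id$ outside $[1,T-1]$,
\begin{equation}\label{gain}
\log\frac{p(0,0;T,0)}{p_1(0,0;T,0)}\ge\frac14\int_1^{T-1}\EE\big[\ip{(\Id-A^{-1})v}{v}+\ip{(\Id-A)w}{w}\big]dr .
\end{equation}

Let $m_-$ and $m_+$ be the minimum and maximum of $|w_1|,|w_2|$. Where $m_-=0$, put $A=\Id$. Elsewhere let $R$ be the orthogonal reflection that exchanges the directions of $w_1$ and $w_2$, with $R=\Id$ if they agree, and put
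\[
A=\Id-\vartheta R,\qquad \vartheta=\delta m_-/m_+ .
\]
This matrix is symmetric and satisfies Assumption \ref{assA}. Moreover $\Id-A^{-1}\ge-\vartheta R-2\vartheta^2\Id$. One quarter of the bracket in \eqref{gain} is therefore at least
\[
\vartheta\ip{Rw_1}{w_2}-\tfrac12\vartheta^2|v|^2\ge\vartheta m_-m_+-2\vartheta^2m_+^2\ge\tfrac\delta2m_-^2 .
\]

\medskip\noindent\textbf{Step 2.} A centered Gaussian vector $W\in\R^{m_0}$ satisfies $|W|^2\ge C^{-1}\EE|W|^2$ with probability at least $\frac34$, where $C=C(m_0)$. To see this, look at its component of largest variance. Hence $\EE m_-^2\ge(2C)^{-1}\min_i\EE|w_i|^2$. Put $q_i(r)=\tr(\sigma_r^*G_i^{-1}\sigma_r)$. By \eqref{cov} and the identity $\int_0^T\tr(\sigma_r^*G^{-1}\sigma_r)\,dr=d$,
\begin{equation}\label{gain2}
\log\frac{p(0,0;T,0)}{p_1(0,0;T,0)}\ge C^{-1}\int_1^{T-1}\min\{q_1,q_2\}\,dr-C .
\end{equation}

Let $\xi_i\in\mathbb C^d$ be an eigenvector of the transpose $B^*$ for $\zeta_i$. Then $\sigma_r^*\xi_i=e^{-r\zeta_i}\sigma^*\xi_i$, and $\sigma^*\xi_i\ne0$ because $G>0$. The inequality $|\sigma_r^*\xi_i|^2\le q_i\,|G_i^{1/2}\xi_i|^2$ gives
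\[
q_1(r)\ge\Big(\int_0^re^{2r'\Real\zeta_1}dr'\Big)^{-1}\ge2|\Real\zeta_1|,\qquad
q_2(r)\ge\Big(\int_0^{T-r}e^{-2r'\Real\zeta_2}dr'\Big)^{-1}\ge\max\Big\{\frac1{T-r},\,2\Real\zeta_2\Big\}.
\]
The right side of \eqref{gain2} is thus at least $C^{-1}\log T-C$. If $\Real\zeta_2>0$, it is at least $C^{-1}T-C$. This proves \eqref{fail} and its exponential version.
\end{proof}

\appendix
\section{Weak solutions and approximation}\label{appA}
A weak solution of \eqref{E} on $[s,t]$ is a distributional solution with $u,Du\in L^2((s,t)\times\R^d)$. The coefficients of $D=\sigma_r^*\nabla$ do not depend on $z$, so $D$ commutes with mollification in $z$. Mollifying the equation and passing to the limit shows that $u\in C([s,t];L^2)$ and that the energy identity holds. This gives uniqueness for data in $L^2$, and bounds for $\sup_r\|u(r)\|_2$ and $\|Du\|_2$. The same argument identifies $P_{s,t}^*$ with the solution operator of the backward equation, which is \eqref{PDE} in the moving coordinates.

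For smooth coefficients with bounded derivatives, the Feynman--Kac formula provides a solution. It preserves positivity and the Schwartz class, and has Gaussian decay when the datum has compact support.

Now let $A_j,a_j,b_j,c_j$ satisfy Assumption \ref{assA} with fixed constants and converge almost everywhere, and let the drift matrices converge too. Fix the datum. The solutions $u_j$ and their derivatives $Du_j$ are bounded in $L^2$, while the products of the coefficients with a test function converge strongly. So every weak limit point solves the limit equation. By uniqueness and the weak formulation up to time $t$,
\[
P^j_{s,t}f\rightharpoonup P_{s,t}f\quad\text{in }L^2(\R^d).
\]
Mollifying the coefficients does not worsen $\lambda,\Lambda,M$ or $\beta$. Thus solutions exist for measurable coefficients, and $P_{s,t}=P_{r,t}P_{s,r}$ by uniqueness.

Finally, suppose that the kernels of $P^j_{s,t}$ lie between $0$ and bounded functions $F_j(x,y)$ that converge locally uniformly to a bounded function $F$. Then $0\le\ip{P_{s,t}f}{g}\le\iint F(x,y)f(x)g(y)\,dx\,dy$ for non-negative test functions $f,g$. Hence $P_{s,t}$ has a kernel, and $0\le p\le F$ almost everywhere.

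\section{The matrix $S$ at small times}\label{appB}
Put $B^{(\tau)}=\tau\mathcal D(\sqrt\tau)^{-1}B\,\mathcal D(\sqrt\tau)$. The block in position $(i,j)$ is multiplied by $\tau^{1+j-i}$. Hence $B^{(\tau)}=B^{(0)}+O(\tau)$, where $B^{(0)}$ is $B$ with the $*$-blocks set to zero. Indicating the drift matrix by a subscript, a change of variable gives
\begin{equation}\label{scal}
G_B(0,\tau)=\mathcal D(\sqrt\tau)\,G_{B^{(\tau)}}(0,1)\,\mathcal D(\sqrt\tau),\qquad \tau S_B(\tau)=S_{B^{(\tau)}}(1).
\end{equation}
In particular $G_B(0,\tau)$ is comparable to $\mathcal D(\sqrt\tau)^2$ for $\tau\le T_0$.

\begin{lemma}\label{asym}
Let $k_i=\#\{j\geq0:m_j\ge i\}$ for $1\le i\le m_0$. There is an orthonormal basis $(\ee_i)$ of $\R^{m_0}$ in which
\[
S(\tau)=\tau^{-1}\diag(k_1^2,\dots,k_{m_0}^2)+O(1),\qquad 0<\tau\le T_0 .
\]
Moreover $\sum_ik_i^2=Q$ and $\min_ik_i=k_{m_0}=k$. If $B=B^{(0)}$, there is no error term, and $\sigma_t^*G(t-\tau,t)^{-1}\sigma_t$ is given by the same formula.
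\end{lemma}
\begin{proof}
By \eqref{scal} it suffices to treat $B=B^{(0)}$. Write $\xi=(\xi_0,\dots,\xi_\nu)$ in blocks. Then
\[
\sigma_r^*\xi=\sum_{j=0}^\nu\frac{(-r)^j}{j!}B_1^*\cdots B_j^*\xi_j .
\]
The ranges of the maps $B_1^*\cdots B_j^*$ form a decreasing family of subspaces of $\R^{m_0}$, of dimensions $m_j$. Choose $(\ee_i)$ so that the $j$-th subspace is spanned by $\ee_1,\dots,\ee_{m_j}$. A linear change of the variable $z$ does not affect $S$, $\rho$ or $p/p_1$. After such a change,
\begin{equation}\label{chains}
\sigma_r^*\xi=\sum_{i=1}^{m_0}\Big(\sum_{j<k_i}\xi_{ij}r^j\Big)\ee_i .
\end{equation}
So $G$ is block diagonal and $S$ is diagonal. The $i$-th entry of $S(\tau)$ is the maximum of $\varphi(0)^2$ over the polynomials $\varphi$ of degree less than $k_i$ with $\int_0^\tau\varphi^2=1$. Expansion in Legendre polynomials shows that this maximum is $\tau^{-1}\sum_{j<k_i}(2j+1)=k_i^2/\tau$, and the same holds at the other endpoint. Finally, $\sum_i\sum_{j<k_i}(2j+1)=\sum_j(2j+1)m_j=Q$.
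\end{proof}

\begin{thebibliography}{99}
\bibitem{AR} F. Anceschi and A. Rebucci, \emph{On the fundamental solution for degenerate Kolmogorov equations with rough coefficients}, J. Elliptic Parabol. Equ. 9 (2023), 63--92.
\bibitem{Aronson} D. G. Aronson, \emph{Bounds for the fundamental solution of a parabolic equation}, Bull. Amer. Math. Soc. 73 (1967), 890--896.
\bibitem{Auscher} P. Auscher, \emph{Fundamental solutions to Kolmogorov-Fokker-Planck equations with unbounded lower order terms}, arXiv:2611.02886.
\bibitem{AIN} P. Auscher, C. Imbert and L. Niebel, \emph{Fundamental solutions to Kolmogorov-Fokker-Planck equations with rough coefficients: existence, uniqueness, upper estimates}, arXiv:2403.17468.
\bibitem{Davies} E. B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. 109 (1987), 319--333.
\bibitem{DP} E. B. Davies and M. M. H. Pang, \emph{Sharp heat kernel bounds for some Laplace operators}, Quart. J. Math. Oxford 40 (1989), 281--290.
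\bibitem{DN} H. Dietert and L. Niebel, \emph{Nash's $G$ bound for the Kolmogorov equation}, arXiv:2510.21621.
\bibitem{FS} E. B. Fabes and D. W. Stroock, \emph{A new proof of Moser's parabolic Harnack inequality using the old ideas of Nash}, Arch. Rational Mech. Anal. 96 (1986), 327--338.
\bibitem{Gaddy} P. Gaddy, \emph{Nash-Aronson estimate for the linear kinetic Fokker-Planck equation}, arXiv:2604.22944.
\bibitem{LP} A. Lanconelli and A. Pascucci, \emph{Nash estimates and upper bounds for non-homogeneous Kolmogorov equations}, arXiv:1606.06453.
\bibitem{LPP} A. Lanconelli, A. Pascucci and S. Polidoro, \emph{Gaussian lower bounds for non-homogeneous Kolmogorov equations with measurable coefficients}, arXiv:1704.07307.
\bibitem{LaPo} E. Lanconelli and S. Polidoro, \emph{On a class of hypoelliptic evolution operators}, Rend. Sem. Mat. Univ. Politec. Torino 52 (1994), 29--63.
\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.
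\bibitem{Nazarov} F. L. Nazarov, \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, St. Petersburg Math. J. 5 (1994), 663--717.
\bibitem{NS} J. R. Norris and D. W. Stroock, \emph{Estimates on the fundamental solution to heat flows with uniformly elliptic coefficients}, Proc. London Math. Soc. 62 (1991), 373--402.
\bibitem{PaPo} S. Pagliarani and S. Polidoro, \emph{A Yosida's parametrix approach to Varadhan's estimates for a degenerate diffusion under the weak H\"ormander condition}, arXiv:2105.03992.
\bibitem{PP} A. Pascucci and S. Polidoro, \emph{The Moser's iterative method for a class of ultraparabolic equations}, Commun. Contemp. Math. 6 (2004), 395--417.
\bibitem{Sikora} A. Sikora, \emph{Sharp pointwise estimates on heat kernels}, Quart. J. Math. Oxford 47 (1996), 371--382.
\end{thebibliography}

\end{document}
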